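\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lb}{\Lambda}
\newcommand{\Nvd}{N_{\rm vd}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Condensation of a confined hard-sphere fluid\\ into a single drop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
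\noindent
The stable equilibria of a hard-sphere continuum with van der Waals and Yukawa attraction are studied in a large convex container $\Lb\subset\RR^3$. Kiessling and Percus found a petit canonical phase transition in this model near one particular temperature, and showed that it is of first order under an unproved hypothesis. We treat every temperature between the triple point and the critical point. The vapor loses its global stability at a single amount of matter, which is located up to an error $O(|\Lb|^{1/2})$. The transition is of first order without any hypothesis, its jumps are computed, and the new phase is one asymptotically round drop. In a spherical container the drop is unique, so that exactly two minimizers coexist at the transition. The grand canonical transition obeys a Kelvin law with the Cheeger constant of $\Lb$, and its liquid fills only the Cheeger set.
\end{abstract}

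\noindent{\bf KEYWORDS:}

\noindent{\sl Nonlinear analysis}: nonlocal variational problems, isoperimetry, uniqueness;

\noindent{\sl Classical fluids}: liquid drops, supersaturated vapor, surface tension;

\noindent{\sl Statistical mechanics}: petit and grand canonical transitions, van der Waals theory.

\section{INTRODUCTION}

A vapor in a closed vessel does not begin to condense at the saturation density. A small drop costs more in surface energy than it saves by decompressing the vapor, so the first stable drop appears abruptly and with a definite size. In the van der Waals theory of nonuniform fluids one can hope to derive this picture, including the surface of the drop, from the interaction between the particles.

We use the version of the theory studied by Kiessling and Percus \cite{KP95,KP}. A continuum of hard spheres with volume fraction $\eta(x)$ occupies a container $\Lb$ with neutral walls. Densities are always extended by zero outside $\Lb$. The particles attract each other through $\alpha V$, where $\alpha>0$ is proportional to the reciprocal temperature and $V$ is a fixed nonzero combination, with nonnegative coefficients, of
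\[
V_{\rm W}(x)=-(1+\varkappa^2|x|^2)^{-3},\qquad V_{\rm Y}(x)=-e^{-\kappa|x|}/|x| .
\]
Put $J=-\alpha V$ and $a=\int J$. If $\wp_\bullet(\gamma)$ is the hard-sphere pressure at logarithmic fugacity $\gamma$, the equilibria solve
\begin{equation}\label{fix}
\eta=\wp_\bullet'(\gamma+J*\eta)\quad\text{in }\Lb .
\end{equation}
Let $f$ be the Legendre transform of $\wp_\bullet$, let $\cN[\eta]=\int\eta$, and set
\[
\cP[\eta]=\int_\Lb\wp_\bullet(\gamma+J*\eta)-\tfrac12\int\eta\,J*\eta,\qquad
\cF[\eta]=\int_\Lb f(\eta)-\tfrac12\int\eta\,J*\eta .
\]
In contact with reservoirs of heat and matter, the stable states are those which attain $P(\alpha,\gamma)=\max\cP$. In contact with a heat reservoir alone, they are those which attain $F(\alpha,N)=\min\{\cF[\eta]:\cN[\eta]=N\}$.

Theorem 6.1 of \cite{KP} gives a grand canonical transition in large convex containers, for a subset of the parameters. Theorem 7.2 of \cite{KP} gives a petit canonical transition, for $a$ near $31$ and containers which hold a ball of one eighth of their volume. It places this transition somewhere between the masses of the grand canonical gas and liquid. The jump of $\partial_\alpha F$ is obtained there on the hypothesis that the symmetric rearrangements of the two minimizers cross at a single level. That the second minimizer is a drop was seen numerically \cite{KP95} but was left unproved.

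More is known about related models. Biskup, Chayes and Koteck\'y \cite{BCK1} predicted that in three dimensions a drop forms when the excess mass reaches the order $|\Lb|^{3/4}$, and that it takes up half of the excess. They proved the corresponding statement for the planar Ising model \cite{BCK2}. For the Cahn--Hilliard functional on a torus see \cite{CCELM1,BGLN}, and \cite{GWW} for the shape of the drop. Maggi and Restrepo \cite{MR} proved uniqueness for an Allen--Cahn isoperimetric problem in the whole space. The closest nonlocal result known to us is that of Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM2}. For the lattice gas on a torus, with a kernel of finite range, they found the free energy, the critical mass and the volume of the drop to leading order, and they left its shape open. Their method does not directly accommodate walls, whose energy, of order $|\Lb|^{2/3}$, dwarfs the energy $|\Lb|^{1/2}$ of the critical drop.

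Our main result, Theorem \ref{main}, holds in the whole range of gas--liquid coexistence. Let $\Delta$ be the bulk density gap, $\chi$ the susceptibility of the saturated gas, $\sigma$ the surface tension, and $N_0$ the mass of the saturated vapor in $\Lb$. Then the vapor gives way to one round drop, in a first-order transition, at
\begin{equation}\label{Rstar}
\Nvd=N_0+\frac{8\pi}3\Delta R_*^3+O(R_*^2),\qquad
R_*=\Big(\frac{3\sigma\chi|\Lb|}{2\pi\Delta^2}\Big)^{1/4}.
\end{equation}
For a spherical container, Theorem \ref{ball} adds that the drop is unique and that the single-crossing hypothesis is true. In other containers we prove neither the uniqueness of the drop nor its position. As in the two theorems of \cite{KP}, Newtonian attraction is excluded.

The article is arranged as follows.
\begin{itemize}\itemsep0pt
\item Section 2 fixes the bulk thermodynamics and the range of temperatures.
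\item Section 3 proves a nonlocal isoperimetric inequality with the sharp constant.
\item Section 4 constructs the vapor solutions and separates the wall energy from the drop energy.
\item Section 5 treats the grand canonical transition.
\item Section 6 treats the petit canonical transition.
\item Section 7 proves uniqueness in spherical containers.
\end{itemize}

\section{THERMODYNAMICS OF THE BULK FLUID}

\begin{convention}
The function $f$ is convex and $C^1$ on $(0,\eta_{\rm cp})$, and $f'\to\infty$ at $\eta_{\rm cp}$. On the fluid range $(0,\eta_{\rm f})$ it is given by the Carnahan--Starling formula
\[
f'(\eta)=g_2(\eta):=\ln\eta+\frac{8\eta-9\eta^2+3\eta^3}{(1-\eta)^3}.
\]
For hard spheres $\eta_{\rm f}=0.49$ and $\eta_{\rm cp}=\pi/\sqrt{18}$. For the pure Carnahan--Starling model $\eta_{\rm f}=\eta_{\rm cp}=1$.
\end{convention}

Nothing else about the solid branch is needed. The derivative $g_2'=\eta^{-1}+6(1-\eta)^{-4}+2(1-\eta)^{-3}$ is strictly convex, with minimum $a_{\rm c}\approx21.20$. For $a>a_{\rm c}$, Maxwell's construction gives $\gamma_0,p_0$ and $\eta_g<\eta_\ell$ such that the Carnahan--Starling version of
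\[
W(\eta)=f(\eta)-\tfrac a2\eta^2-\gamma_0\eta+p_0
\]
is nonnegative and vanishes exactly at $\eta_g$ and $\eta_\ell$. Moreover $W''>0$ on $(0,\eta_g]$ and at $\eta_\ell$.

\begin{definition}
We call $\alpha$ admissible if $a>a_{\rm c}$, $\eta_\ell<\eta_{\rm f}$, and $W>0$ on $[\eta_{\rm f},\eta_{\rm cp})$. We put
\[
\Delta=\eta_\ell-\eta_g,\qquad \bar\eta=\tfrac12(\eta_g+\eta_\ell),\qquad \chi=1/W''(\eta_g).
\]
\end{definition}

\begin{remark}
Admissibility says that the bulk gas and liquid coexist and that no solid competes with them. Since $\partial_aW=-\frac12(\eta-\eta_g)(\eta-\eta_\ell)$, the admissible values of $a$ form an open interval $(a_{\rm c},a_{\rm t})$, which ends at the triple point. In the Carnahan--Starling model $a_{\rm t}=\infty$. For hard spheres $a_{\rm t}>31$. Indeed, at $a=31$ the local maximum of $g_2(\eta)-a\eta$, and hence $\gamma_0$, is below $-4.1$, while $g_2(\eta_{\rm f})>15.2$. So $\eta_\ell<\eta_{\rm f}$, and $W'\ge19.3-31\eta$ beyond $\eta_{\rm f}$. This suffices because $\frac{31}2(\eta_{\rm f}+\eta_{\rm cp})<19.1$.
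\end{remark}

From now on $\alpha$ is admissible. A \emph{container} is a bounded open convex set with $\operatorname{diam}\Lb\le\Theta L$, where $L=|\Lb|^{1/3}$ is large and $\Theta$ is fixed. The constants $c,C>0$ depend only on $f,V,\alpha,\Theta$ and on parameters which have been declared fixed, and $o(1)$ refers to $L\to\infty$. Write $d(x)=\dist(x,\Lb^c)$ and $r_\Lb=\max d$. By convexity,
\[
r_\Lb\ge cL,\qquad |\Lb\cap\{d<s\}|\le CL^2s,\qquad |\Lb\cap B_t(x)|\ge ct^3\quad(x\in\Lb,\ t\le1).
\]
The kernel $J$ is positive, radial and strictly decreasing. It lies in $W^{1,1}(\RR^3)$, and $J+|\nabla J|\le C|x|^{-6}$ for $|x|\ge1$.

Set $Q[u]=\frac14\iint_{\RR^6}J(x-y)(u(x)-u(y))^2$ and
\[
\cG[\eta]=\cF[\eta]-\gamma_0\cN[\eta]+p_0|\Lb|=\int_\Lb W(\eta)+Q[\eta],\qquad \cG_\mu=\cG-\mu\cN .
\]
With $\gamma=\gamma_0+\mu$, equation \eqref{fix} becomes
\begin{equation}\label{EL}
f'(\eta)=\gamma_0+\mu+J*\eta,\quad\text{that is,}\quad W'(\eta)+a\eta-J*\eta=\mu\quad\text{in }\Lb .
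\end{equation}
A solution with values in the fluid range satisfies $f''(\eta)\nabla\eta=\nabla J*\eta$, so that $|\nabla\eta|\le C$ in $\Lb$. For a constant $\theta$ we have, by comparing integrands,
\begin{equation}\label{split}
Q[u]\ge Q[u\wedge\theta]+Q[(u-\theta)_+],\qquad Q[u\vee w]+Q[u\wedge w]\le Q[u]+Q[w].
\end{equation}
All our decay estimates come from the next lemma.

\begin{lemma}\label{decay}
Let $w\ge0$ be bounded on $\RR^3$, and let $(a+c)w\le J*w+b$ on a set $A$, with constants $c>0$ and $b\ge0$. Then
\[
w(x)\le b/c+C\|w\|_\infty(1+\dist(x,A^c))^{-3}.
\]
\end{lemma}

\begin{proof}
Start a random walk with step density $J/a$ at $x$, and let $\tau$ be its exit time from $A$. Put $\lambda=a/(a+c)$ and $s=\dist(x,A^c)$. Iterating the hypothesis gives $w(x)\le b/c+\|w\|_\infty\mathbb E\lambda^\tau$. If $\tau\le n$, one of the first $n$ steps has length at least $s/n$. This has probability at most $Cn^4s^{-3}$, and $\sum\lambda^nn^4<\infty$.
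\end{proof}

\section{THE ENERGY OF AN INTERFACE}

Put $U(t)=W(\eta_g+t)$, which on $[0,\Delta]$ is comparable to $\min(t,\Delta-t)^2$. For $z:\RR^3\to[0,\Delta]$ let
\[
\cI[z]=\int U(z)+Q[z].
\]
We write $\cI[z;A]$ when all integration variables are restricted to $A$. The planar kernel is $\bar J(t)=\int_{\RR^2}J(t,y)\,dy\le C(1+|t|)^{-4}$. For $|x|=r$ one computes
\begin{equation}\label{radial}
\int_{|y|=s}J(x-y)\,dS_y=\frac sr\,[\bar J(r-s)-\bar J(r+s)].
\end{equation}
The \emph{surface tension} $\sigma$ is the infimum of
\[
\cI_1[z]=\int U(z(t))\,dt+\frac14\iint\bar J(t-s)(z(t)-z(s))^2\,dt\,ds
\]
over all $z:\RR\to[0,\Delta]$ with $z(-\infty)=\Delta$ and $z(\infty)=0$. We quote the following special case of results which hold for even, nonnegative, integrable kernels with a finite first moment.

\begin{theorem}[Alberti and Bellettini \cite{AB1,AB2}]\label{AB}
The infimum $\sigma$ is attained by a nonincreasing function. Let $B$ be a ball and let $\lambda\to\infty$. If $z_\lambda:\lambda B\to[0,\Delta]$ and $\cI[z_\lambda;\lambda B]\le C\lambda^2$, then a subsequence of $z_\lambda(\lambda\,\cdot)$ converges in $L^1(B)$ to some $\Delta1_E$, and along it
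\[
\sigma\Per(E;B)\le\liminf\lambda^{-2}\cI[z_\lambda;\lambda B].
\]
For every $E$ of finite perimeter there is such a sequence with $\lambda^{-2}\cI[z_\lambda;\lambda B]\to\sigma\Per(E;B)$.
\end{theorem}

Uniqueness and nondegeneracy of planar fronts are well known in such models, see \cite{BFRW}. We give the short proofs for our kernels. Put $K(t)=\int_{|t|}^\infty s\bar J(s)\,ds$.

\begin{lemma}\label{profile}
There is exactly one minimizer $\zeta$ of $\cI_1$ with $\zeta(0)=\Delta/2$. The function $Y=\eta_g+\zeta$ satisfies $f'(Y)=\gamma_0+\bar J*Y$ and $Y'<0$, and
\[
|\zeta(t)-\Delta1_{t<0}|\le C(1+|t|)^{-3},\qquad \int Y'\,K*Y'=2\sigma .
\]
Every bounded solution of $f''(Y)w=\bar J*w$ is a multiple of $Y'$.
\end{lemma}

\begin{proof}
For any minimizer $z$ we have $0<\bar J*z<a\Delta$. So the constraint $0\le z\le\Delta$ is inactive, the stated equation holds, and $z\in C^1$. If $z_1,z_2$ are minimizers which agree at $0$, then $z_1\vee z_2$ is a minimizer by \eqref{split}. Subtracting the equations at $0$ gives $\bar J*(z_1\vee z_2-z_i)(0)=0$, so $z_1=z_2$. Thus $\zeta$ is unique and nonincreasing, and $f''(Y)Y'=\bar J*Y'$ gives $Y'<0$.

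Outside a compact interval $I$ we have $f''(Y)\ge a+c$. Lemma \ref{decay}, applied to $\zeta$ and to $\Delta-\zeta$ on half-spaces, gives the decay.

Let $w$ be a bounded solution of the linear equation. Choose $\lambda$ so that $\tilde w=w+\lambda Y'$ has maximum $0$ on $I$. Then $(a+c)\tilde w_+\le\bar J*\tilde w_+$ everywhere, so $\tilde w\le0$. At a zero of $\tilde w$ we have $\bar J*\tilde w=0$, and hence $\tilde w\equiv0$.

Finally, with $\Psi(t)=\int_t^\infty(s-t)\bar J(s)\,ds$, integration by parts gives
\[
\cI_1[\zeta(\cdot/\lambda)]=\lambda\int U(\zeta)+\frac12\iint\Psi(\lambda|t-s|)\zeta'(t)\zeta'(s)\,dt\,ds .
\]
At $\lambda=1$ this has value $\sigma$ and derivative $0$. Subtract the derivative from the value and use $\Psi-t\Psi'=K$.
\end{proof}

\begin{proposition}\label{iso}
(a) Let $z:\RR^3\to[0,\Delta]$ have bounded support, and let $|\{z>\Delta/2\}|=|B_R|$. Then
\begin{equation}\label{isoineq}
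\cI[z]\ge4\pi\sigma R^2-CR,\qquad \|z\|_2^2\le C\big(\cI[z]+\cI[z]^{3/2}\big).
\end{equation}
(b) Fix $\eps\in(0,1)$. For $R\ge1$ there is $u:\RR^3\to[0,\Delta]$, vanishing outside $B_{(1+\eps)R}$, with
\[
\|u-\Delta1_{B_R}\|_1\le CR^2,\qquad \cI[u]\le4\pi\sigma R^2+CR .
\]
\end{proposition}

\begin{proof}
(a) By Riesz's rearrangement inequality \cite{LL} we may take $z=z(r)$ radial and nonincreasing. Write $Q[z]$ as twice the integral over $|y|>|x|$, and keep only those $y$ with $s:=y\cdot x/|x|>|x|$. Since $|y|\ge s$, monotonicity gives
\begin{equation}\label{slice}
\cI[z]\ge4\pi\int_0^\infty r^2e(r)\,dr,\qquad e(r)=U(z(r))+\frac12\int_r^\infty\bar J(s-r)(z(r)-z(s))^2ds .
\end{equation}
For $0<t<R$, test $\cI_1$ with the function which equals $\Delta$ to the left of $t$ and $z$ to the right. With $\omega(s)=\int_s^\infty\bar J\le C(1+s)^{-3}$ this gives
\[
\sigma\le\int_t^\infty e+\frac12\int_t^\infty\omega(s-t)(\Delta-z(s))^2ds .
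\]
Multiply by $8\pi t$ and integrate over $(0,R)$. The values $s>R$ in the last term contribute at most $CR$. Hence
\[
4\pi\sigma R^2\le\cI[z]+C\int_0^Rs(\Delta-z(s))^2ds+CR .
\]
On $(0,R)$ the function $(\Delta-z)^2$ is nondecreasing and at most $CU(z)$. By Chebyshev's integral inequality the last integral is at most $\frac3{2R}\int_0^Rs^2(\Delta-z)^2\le C\cI[z]/R$. The first inequality follows, since we may assume $\cI[z]\le4\pi\sigma R^2$.

Next, $\|z\|_2^2\le C\cI[z]+CR^3$. If $\cI[z]\ge1$, the first inequality gives $R^2\le C\cI[z]$. If $\cI[z]\le1$, the set $A=\{z>\Delta/4\}$ has measure at most $C$. Then $J*1_{A^c}\ge c$, and so $Q[z]\ge cR^3$. This proves the second inequality.

(b) Take $u(x)=(\zeta(|x|-R)-\zeta(\eps R))_+$. The decay of $\zeta$ gives the $L^1$ bound, and also $\int U(u)\le4\pi R^2\int U(\zeta)+CR$. By \eqref{radial},
\[
Q[u]\le\pi\iint_{r,s>0}rs\,\bar J(r-s)(u(r)-u(s))^2\,dr\,ds .
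\]
The integrand vanishes unless $\min(r,s)\le2R$, and then $rs\le R^2+2R(|r-R|+|s-R|)$. It remains to note that $|u(r)-u(s)|\le|\zeta(r-R)-\zeta(s-R)|$, and that $\int\bar J(t-s)(\zeta(t)-\zeta(s))^2ds\le C(1+|t|)^{-3}$ has a finite first moment in $t$.
\end{proof}

\section{THE VAPOR SOLUTIONS AND THE FLUID MINIMIZERS}

Fix a small $\mu_*>0$. For $\mu\le\mu_*$ let $\theta_\mu$ be the smallest root of $W'=\mu$, and put $\eta_*=\theta_{\mu_*}$. Then $\eta_*<\bar\eta$, and $W''\ge c$ on $(0,\eta_*]$. For $|\mu|\le\mu_*$ let $\theta^\ell_\mu$ be the root near $\eta_\ell$, and put $W_\mu(s)=W(s)-\mu s$. By admissibility, $W_\mu(s)>W_\mu(\theta^\ell_\mu)$ for all $s>\theta^\ell_\mu$. Also
\[
\varpi_\mu:=W_\mu(\theta_\mu)-W_\mu(\theta^\ell_\mu)=\Delta\mu+O(\mu^2).
\]

\begin{lemma}\label{vapor}
For $\mu\le\mu_*$, equation \eqref{EL} has exactly one solution $v_\mu\le\eta_*$. It is the unique minimizer of $\cG_\mu$ among densities $\le\eta_*$, and it lies below every solution whose parameter is at least $\mu$. Its mass $n(\mu)$ is $C^1$ and increases strictly from $0$. Put $N_0=n(0)$ and $G_0=\cG[v_0]$. For $|\mu|\le\mu_*$ we have $c\le\partial_\mu v_\mu\le C$ in $\Lb$, and
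\begin{align}
0\le\theta_\mu-v_\mu&\le C(1+d)^{-3},\label{wall}\\
n(\mu)-N_0&=\chi|\Lb|\mu+O(L^3\mu^2+L^2|\mu|),\label{nmu}\\
\cG[v_\mu]-G_0&=\tfrac12\chi|\Lb|\mu^2+O(L^3|\mu|^3+L^2\mu^2).\label{Gmu}
\end{align}
\end{lemma}

We call the $v_\mu$ the \emph{vapor states}. They are the pointwise minimal solutions of \cite{KP}.

\begin{proof}
Iterate \eqref{fix} starting from $0$. The iterates increase, and they stay below $\theta_\mu$ and below every solution with parameter at least $\mu$. Their limit is $v_\mu$. Uniqueness and minimality follow because $\cG_\mu$ is strictly convex on densities $\le\eta_*$. Lemma \ref{decay}, applied to $\theta_\mu-v_\mu$ with $A=\Lb$, gives \eqref{wall}.

Since $f''(v_\mu)\ge a+c$, the implicit function theorem applies. The derivative $\dot v=\partial_\mu v_\mu$ solves $f''(v_\mu)\dot v-J*\dot v=1$ in $\Lb$, so it is positive and obeys the stated bounds. Integration gives $\int(f''(v_\mu)-J*1_\Lb)\dot v=|\Lb|$, and the bracket is $W''(\theta_\mu)+O((1+d)^{-3})$. So $n'(\mu)=|\Lb|/W''(\theta_\mu)+O(L^2)$. Together with $\partial_\mu\cG[v_\mu]=\mu n'(\mu)$ this gives \eqref{nmu} and \eqref{Gmu}.
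\end{proof}

The \emph{liquid region} of a density $\eta$ is $D_\eta=\{\eta>\bar\eta\}$, and we define $R_\eta$ by $|D_\eta|=|B_{R_\eta}|$. Let $T_\mu$ be the continuous function which maps $\theta_\mu,\bar\eta,\theta^\ell_\mu$ to $0,\Delta/2,\Delta$, is affine between these points, and is constant beyond them. In the next inequality the wall energy is absorbed, without any error, in the term $\cG_\mu[v_\mu]$.

\begin{proposition}\label{lower}
For $|\mu|\le\mu_*$ and every density $\eta$,
\begin{equation}\label{key}
\cG_\mu[\eta]\ge\cG_\mu[v_\mu]+(1-C|\mu|)\,\cI[T_\mu\eta]-\varpi_\mu|D_\eta| .
\end{equation}
For $\mu\le0$, the vapor state $v_\mu$ is the only minimizer of $\cG_\mu$. If $0<\mu\le\mu_*$, $\eta\ne v_\mu$ and $\cG_\mu[\eta]\le\cG_\mu[v_\mu]$, then $R_\eta\ge c/\mu$.
\end{proposition}

\begin{proof}
By \eqref{split}, for any constant $\theta>0$,
\begin{equation}\label{cut}
\cG_\mu[\eta]\ge\cG_\mu[\eta\wedge\theta]+\int_{\{\eta>\theta\}}[W_\mu(\eta)-W_\mu(\theta)]+Q[(\eta-\theta)_+].
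\end{equation}
Take $\theta=\theta_\mu$. The first term is at least $\cG_\mu[v_\mu]$. The last is at least $(1-C|\mu|)Q[T_\mu\eta]$, because $T_\mu$ has Lipschitz constant $1+O(\mu)$. For the middle term we need
\[
W_\mu(s)-W_\mu(\theta_\mu)+\varpi_\mu1_{s>\bar\eta}\ge(1-C|\mu|)U(T_\mu s)\qquad(s\ge\theta_\mu).
\]
On $[\theta_\mu,\bar\eta]$, regard the left side as a function of $t=T_\mu s$. It vanishes with its derivative at $t=0$, and its second derivative is $U''(t)+O(\mu)$. So it equals $U(t)+O(\mu t^2)$, and $U(t)\ge ct^2$. The same argument works on $(\bar\eta,\theta^\ell_\mu]$, starting from $t=\Delta$. Beyond $\theta_\mu^\ell$ the left side is positive and the right side vanishes. This proves \eqref{key}.

For $\mu\le0$, use \eqref{cut} with $\theta=\eta_g$. For the last claim, $T_\mu\eta\not\equiv0$ by Lemma \ref{vapor}, so \eqref{key} gives $0<\cI[T_\mu\eta]\le C\mu|D_\eta|$. By \eqref{isoineq}, $|D_\eta|\le C\mu|D_\eta|+C(\mu|D_\eta|)^{3/2}$. As $\mu_*$ is small, $|D_\eta|\ge c\mu^{-3}$.
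\end{proof}

\begin{lemma}\label{trial}
Let $\rho$ be large and $|\mu|\le C/\rho$. Let $u:\RR^3\to[0,\Delta]$ be supported in $\{d\ge c\rho\}$. Then for every set $E$,
\[
\cG[v_\mu+u]=\cG[v_\mu]+\cI[u]+O\big(\rho^{-1}\|u-\Delta1_E\|_1+\rho^{-2}\|u\|_1\big).
\]
\end{lemma}

\begin{proof}
Since $v=v_\mu$ solves \eqref{EL},
\[
\cG[v+u]-\cG[v]=\int[W(v+u)-W(v)-W'(v)u+\mu u]+Q[u].
\]
On the support of $u$ we have $v=\eta_g+\chi\mu+O(\rho^{-2})$, by \eqref{wall}. Expanding in $v$ turns the integrand into $U(u)+\chi\mu U'(u)+O(\rho^{-2}u)$. Finally $|U'(u)|\le C\min(u,\Delta-u)$.
\end{proof}

Let $G(N)=\min\{\cG[\eta]:\cN[\eta]=N\}$, so that $F=G+\gamma_0N-p_0|\Lb|$. The minimum is attained, because $f$ is convex and the interaction is weakly continuous. Every minimizer solves \eqref{EL} with some multiplier $\mu$. We must now exclude solid densities.

\begin{proposition}\label{fluid}
For $N\le N_0$ the only minimizer is a vapor state. For $N_0\le N\le\eta_\ell|\Lb|$, every minimizer satisfies $|\mu|\le CL^{-1/2}$, $\eta\le\eta_\ell+CL^{-1/2}$, and
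\begin{equation}\label{semi}
G(N+h)\le G(N)+\mu h+Ch^2/|\Lb|\qquad(|h|\le c|\Lb|).
\end{equation}
The function $G$ is locally Lipschitz. On $(0,\eta_\ell|\Lb|)$ its left and right derivatives are, respectively, the largest and the smallest multiplier of a minimizer.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{lower}. A minimizer takes values on both sides of $N/|\Lb|$, and $0\le J*\eta\le a$. Hence $|\gamma_0+\mu-f'(N/|\Lb|)|\le a$. So, locally uniformly in $N$, minimizers take values in a compact subset of $(0,\eta_{\rm cp})$. Testing with $\eta+h/|\Lb|$ gives, locally uniformly,
\begin{equation}\label{dini}
G(N+h)\le G(N)+\mu h+o(h)\qquad(h\to0).
\end{equation}
Thus $G$ is locally Lipschitz, and $G'=\mu$ almost everywhere.

For $N_0\le N\le\eta_\ell|\Lb|$ we have $G(N)\le CL^2$. To see this, test with a constant if $N\le\eta_g|\Lb|$, and otherwise with the values $\eta_g$ and $\eta_\ell$ on the two sides of a plane. So at some $x\in\Lb$,
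\[
W(\eta(x))+\int J(x-y)(\eta(x)-\eta(y))^2dy\le C/L .
\]
Evaluating \eqref{EL} at $x$ gives $|\mu|\le CL^{-1/2}$. Hence $G'\le CL^{-1/2}$ on $(0,\eta_\ell|\Lb|)$.

For small $t>0$ and $s=\eta_\ell+t$, admissibility gives $W(s')\ge W(s)+ct(s'-s)$ for all $s'\ge s$. Put $h=\int(\eta-s)_+$. Testing with $\eta\wedge s$ yields
\[
cth\le G(N)-G(N-h)\le CL^{-1/2}h .
\]
So $h=0$ if $t$ is a large multiple of $L^{-1/2}$. The minimizers therefore take values in a fixed compact part of the fluid range, and the test function $\eta+h/|\Lb|$ gives \eqref{semi}.

Fluid minimizers are uniformly Lipschitz. So minimizers with masses $N+h\to N$ subconverge uniformly to minimizers with mass $N$, together with their multipliers. Applying \eqref{dini} at $N$ and at $N+h$ identifies the one-sided derivatives.
\end{proof}

\section{$\cP$ STABILITY AND THE GAS $\leftrightarrow$ LIQUID TRANSITION}

By Legendre duality,
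\[
\cP[\eta]=\max_\xi\Big\{\gamma\cN[\xi]-\cF[\xi]-\tfrac12\int(\eta-\xi)\,J*(\eta-\xi)\Big\}.
\]
Since $J$ is strictly positive definite, the maximizers of $\cP$ are exactly the minimizers of $\cG_\mu$.

The \emph{Cheeger constant} of a bounded open convex set $\Omega$ is $h_\Omega=\min_{E\subset\Omega}\Per(E)/|E|$. Alter and Caselles \cite{AC} proved that the minimizer $E_\Omega$, the \emph{Cheeger set}, is unique and convex. After translation, every sequence of containers has a subsequence along which $\Lb/L$ converges in the Hausdorff metric.

\begin{theorem}\label{grand}
Let $\alpha$ be admissible, and let $\Lb/L\to\Omega$. For large $L$ there is a number
\[
\gamma_{g\ell}=\gamma_0+\frac{\sigma h_\Omega+o(1)}{\Delta L}
\]
with the following properties. For $\gamma<\gamma_{g\ell}$ the only maximizer of $\cP$ is a vapor state, and for $\gamma>\gamma_{g\ell}$ no vapor state is a maximizer. At $\gamma_{g\ell}$ the vapor state is a maximizer and there is at least one other. Each of these others is fluid, lies above the vapor state, and satisfies
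\begin{equation}\label{cheeger}
\|\eta-\eta_g-\Delta1_{LE_\Omega}\|_{L^1(\Lb)}=o(|\Lb|).
\end{equation}
Both $\partial_\gamma P$ and $\partial_\alpha P$ jump at $(\alpha,\gamma_{g\ell})$.
\end{theorem}

\begin{proof}
For $\mu\le\mu_*$ let $\Xi(\mu)=\cG_\mu[v_\mu]-\min\cG_\mu$. This function is continuous, and it vanishes for $\mu\le0$. If $\eta$ minimizes $\cG_\mu$, then $\eta\ge v_\mu$, and for $t\downarrow0$
\[
\Xi(\mu+t)\ge\Xi(\mu)+t(\cN[\eta]-n(\mu))-o(t).
\]
So $\Xi$ is nondecreasing, and it is positive to the right of any $\mu$ with a minimizer other than $v_\mu$. Put $\mu_{g\ell}=\sup\{\mu:\Xi(\mu)=0\}$ and $\gamma_{g\ell}=\gamma_0+\mu_{g\ell}$.

For an upper bound, fix $\lambda>\sigma h_\Omega/\Delta$ and put $\mu=\lambda/L$. Shrinking $E_\Omega$ slightly, we find $E\Subset\Omega$ with $\sigma\Per(E)<\lambda\Delta|E|$. Let $z$ be the approximating sequence for $E$ from Theorem \ref{AB}, in a ball $B\supset\overline\Omega$. Let $E_t$ be the $t$-neighborhood of $LE$, and fix $\delta>0$ with $E_{3\delta L}\subset\Lb$. Then
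\[
\cI[z1_{E_t}]\le\cI[z;LB]+\tfrac12\int_{E_t}z^2\,J*1_{E_t^c}.
\]
The average of the last term over $t\in[\delta L,2\delta L]$ is at most $C+CL^{-1}\int_{LB\setminus LE}z^2=o(L^2)$. For a suitable $t$, Lemma \ref{trial} with $u=z1_{E_t}$ and $\rho=L$ gives
\[
\cG_\mu[v_\mu+u]-\cG_\mu[v_\mu]\le\big(\sigma\Per(E)-\lambda\Delta|E|+o(1)\big)L^2<0 .
\]
Hence $\limsup L\mu_{g\ell}\le\sigma h_\Omega/\Delta$.

By \eqref{cut}, minimizers satisfy $\eta\le\theta^\ell_\mu$ for $|\mu|\le\mu_*$, so they are fluid. For $\mu_{g\ell}<\mu\le\mu_*$ they exceed $\bar\eta$ somewhere, by Proposition \ref{lower}. A uniform limit as $\mu\downarrow\mu_{g\ell}$ is a minimizer at $\mu_{g\ell}$ which is not the vapor state. In particular $\mu_{g\ell}>0$.

Let $\eta$ be any such minimizer and put $\mu=\mu_{g\ell}$. Proposition \ref{lower} gives $|D_\eta|\ge cL^3$ and $(1-C\mu)\cI[T_\mu\eta]\le\varpi_\mu|D_\eta|$. By Theorem \ref{AB}, along a subsequence, $T_\mu\eta(L\,\cdot)\to\Delta1_E$, where $E\subset\overline\Omega$, $|E|>0$ and
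\[
\sigma\Per(E)\le\Delta|E|\lim L\mu_{g\ell}\le\sigma h_\Omega|E| .
\]
So equality holds throughout, and $E=E_\Omega$. Since $\int W(\eta)\le\cG[\eta]\le CL^2$, we obtain \eqref{cheeger}.

Finally, $P$ is a maximum of functions affine in $\gamma$ and in $\alpha$. Its one-sided derivatives are the extreme values of $\cN[\eta]$ and of $\frac1{2\alpha}\int\eta\,J*\eta$ over the maximizers. Both quantities are strictly larger for $\eta$ than for $v_\mu$.
\end{proof}

\begin{remark}
The picture ``all gas $\leftrightarrow$ all liquid'' suggested in \cite{KP} is thus correct exactly when $E_\Omega=\Omega$, as for a ball. It fails for every polyhedron, because cutting off a vertex at depth $t$ saves an area of order $t^2$ and loses a volume of order $t^3$. There a positive fraction of the container remains gaseous at the transition. Schonmann and Shlosman \cite{SS} found a similar rounding of corners in the planar Ising model.
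\end{remark}

\section{$\cF$ STABILITY AND THE VAPOR $\leftrightarrow$ DROP TRANSITION}

Let $R_*$ be as in \eqref{Rstar}, so that $R_*$ is of order $L^{3/4}$, and put $m_*=2\Delta|B_{R_*}|$. For an excess mass $m=N-N_0$ near or above $m_*$, let $R(m)$ be the larger root of
\[
m=\tfrac{4\pi}3\Delta\,(R^3+R_*^4/R).
\]
Then $R(m_*)=R_*$.

\begin{theorem}\label{main}
Let $\alpha$ be admissible and let $\Lb$ be a sufficiently large container. For $0<N\le\eta_\ell|\Lb|$ all minimizers of $\cF$ with mass $N$ are fluid. There is a number
\[
\Nvd=N_0+m_*+O(|\Lb|^{1/2})
\]
with the following properties.

(i) For $N<\Nvd$ the minimizer is unique and is a vapor state. For $\Nvd<N\le\eta_\ell|\Lb|$ no minimizer is a vapor state. At $\Nvd$ the vapor state is a minimizer and there is at least one other.

(ii) Fix $\eps,\delta\in(0,1)$ and let $L\ge L(\eps,\delta)$. Let $\Nvd\le N\le N_0+(1-\eps)\Delta|B_{r_\Lb}|$ and $R=R(N-N_0)$. Then every minimizer $\eta$ other than a vapor state is a single round drop: for some $x_0$, the ball $B_{(1-\delta)R}(x_0)$ lies in $\Lb$, and
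\[
|\eta-\eta_\ell|\le C/R\ \text{ in }B_{(1-\delta)R}(x_0),\qquad |\eta-v_0|\le C/R\ \text{ in }\Lb\setminus B_{(1+\delta)R}(x_0).
\]

(iii) The transition is of first order in the sense of Ehrenfest. The one-sided derivatives at $(\alpha,\Nvd)$ satisfy
\begin{gather*}
\partial_N^-F=\gamma_0+\frac{(4+o(1))\sigma}{\Delta R_*},\qquad
\partial_N^+F=\gamma_0+\frac{(2+o(1))\sigma}{\Delta R_*},\\
\alpha\,(\partial_\alpha^+F-\partial_\alpha^-F)=-\big(\tfrac12+o(1)\big)\,a\Delta^2|B_{R_*}| .
\end{gather*}
\end{theorem}

\begin{proof}
That minimizers are fluid is part of Proposition \ref{fluid}. We first compute $G$ up to an error of the order of the drop radius. This locates the transition, and a comparison of multipliers shows that it occurs only once. A density estimate then excludes satellite drops and bubbles, and the isoperimetric inequality makes the drop round. The jumps are read off at the end.

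\medskip\noindent\emph{Step 1: the free energy.}
The capillarity function of \cite{BCK1} is
\[
\Phi(R,m)=4\pi\sigma R^2+\frac{(m-\Delta|B_R|)^2}{2\chi|\Lb|},\qquad \phi(m)=\min_{R\ge0}\Phi(R,m).
\]
It satisfies the identity
\begin{equation}\label{Phi}
\Phi(R,m)-\Phi(0,m)=\frac{\Delta|B_R|}{\chi|\Lb|}\Big[m_*\Big(\frac{3R_*}{4R}+\frac{R^3}{4R_*^3}\Big)-m\Big].
\end{equation}
The inner parenthesis is at least $1$, with equality only at $R_*$. So the minimum lies at $R=0$ for $m\le m_*$ and at $R(m)$ for $m\ge m_*$. In the latter case $m/2\le\Delta|B_{R(m)}|\le m$, and $R(m)$ is the only positive minimizer.

Let $m_*/2\le m\le(1-\eps/2)\Delta|B_{r_\Lb}|$ and $\rho=m^{1/3}$. Then $c\rho^3\le L^3\le C\rho^4$ and $0\le\phi'(m)\le C/\rho$. For $|\mu|\le C/\rho$, the errors in \eqref{nmu} and \eqref{Gmu} are $O(\rho^2)$ and $O(\rho)$. We claim that
\begin{equation}\label{expansion}
G(N_0+m)-G_0=\phi(m)+O(\rho).
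\end{equation}
We also claim that every minimizer $\eta$ satisfies, for some $\nu=O(1/\rho)$,
\begin{equation}\label{almost}
\Phi(R_\eta,m)\le\phi(m)+C\rho,\qquad \cI[T_\nu\eta]\le4\pi\sigma R_\eta^2+C\rho .
\end{equation}

For $m\le2m_*$ the vapor state of mass $N_0+m$ has $\cG-G_0=\Phi(0,m)+O(\rho)$. This gives the upper bound in \eqref{expansion} for $m\le m_*$. For $m\ge m_*$, take $u$ from Proposition \ref{iso}(b) with $R=R(m)$, centered in a largest inscribed ball and supported in $\{d\ge c\rho\}$. Choose $\mu$ so that $v_\mu+u$ has mass $N_0+m$. Then $\mu=O(1/\rho)$ and $\chi|\Lb|\mu=m-\Delta|B_R|+O(\rho^2)$. Lemma \ref{trial} and \eqref{Gmu} give the upper bound.

Now let $\eta$ be a minimizer and put $b=m-\Delta|D_\eta|$. Let $S=4\pi\sigma(3m/4\pi\Delta)^{2/3}$, so that $\phi(m)\le S\le C\rho^2$. By \eqref{key} with $\mu=0$, and \eqref{isoineq},
\begin{equation}\label{apriori}
\cI[T_0\eta]\le C\rho^2,\qquad \|T_0\eta\|_2^2\le C\rho^3,\qquad R_\eta\le C\rho .
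\end{equation}
For any $\nu=O(1/\rho)$, inserting \eqref{nmu} and \eqref{Gmu} into \eqref{key} gives
\begin{equation}\label{dual}
\cG[\eta]-G_0\ge(1-C|\nu|)\,\cI[T_\nu\eta]+\nu b-\tfrac12\chi|\Lb|\nu^2-O(\rho).
\end{equation}
By \eqref{isoineq} the first term on the right is at least $4\pi\sigma R_\eta^2-O(\rho)$. Also $4\pi\sigma R_\eta^2\ge S-C_1|b|/\rho$ with $C_1=S/\rho^2$, while the left side is at most $S+C\rho$. The choice $\nu=2C_1\operatorname{sgn}(b)/\rho$ therefore gives
\begin{equation}\label{b}
|b|\le C|\Lb|/\rho .
\end{equation}
So we may also choose $\nu=b/(\chi|\Lb|)$. Then \eqref{dual}, \eqref{isoineq} and the upper bound yield \eqref{expansion} and \eqref{almost}.

\medskip\noindent\emph{Step 2: proof of (i).}
For $N\le n(\mu_*)$, let $v$ be the vapor state of mass $N$, with parameter $\mu_v(N)$, and put $G_v(N)=\cG[v]$. Then $G_v'=\mu_v$. A minimizer $\eta\ne v$ has multiplier $\mu<\mu_v$; otherwise $\eta\ge v$ by Lemma \ref{vapor}, although the masses are equal. This observation is taken from \cite{KP}. By Proposition \ref{fluid}, $G_v-G$ is nondecreasing, and it is positive to the right of every $N$ with a minimizer other than $v$. Put
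\[
\Nvd=\sup\{N:G(N)=G_v(N)\}.
\]

If $0<m\le Cm_*$, then $\mu_v\le C/R_*$. Proposition \ref{lower}, applied with $\mu_v$, shows that
\begin{equation}\label{gap}
R_\eta\ge cR_*\quad\text{for every minimizer }\eta\ne v.
\end{equation}
Let $A$ be a large constant. At $m=m_*-AR_*^2$, \eqref{gap} and \eqref{Phi} would give $\Phi(R_\eta,m)-\phi(m)\ge cAR_*$, contrary to \eqref{almost}. So $G=G_v$ there. At $m=m_*+AR_*^2$, \eqref{Phi} gives $\phi(m)\le\Phi(0,m)-cAR_*$, so $G<G_v$. Hence $\Nvd=N_0+m_*+O(R_*^2)$.

At $\Nvd$ the vapor state is a minimizer by continuity. A uniform limit of minimizers with $N\downarrow\Nvd$ is another one, because it reaches the value $\bar\eta$. This proves (i).

\medskip\noindent\emph{Step 3: radius and multiplier.}
From now on $N$ and $\eta$ are as in (ii). We have
\begin{equation}\label{radius}
R_\eta/R(m)\to1 .
\end{equation}
If $m/m_*\to\infty$, this follows from \eqref{b}. If $m/m_*$ is bounded, it follows from \eqref{almost} and \eqref{gap}, because $\Phi/R_*^2$ is a fixed function of $R/R_*$ and $m/m_*$.

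By \eqref{expansion}, $|G(N\pm\rho^2)-G(N)|\le C\rho$. So \eqref{semi} with $h=\pm\rho^2$ gives $|\mu|\le C/\rho$. The same argument applies to nearby masses, and hence
\begin{equation}\label{slope}
|G(N+h)-G(N)|\le C|h|/\rho\qquad(|h|\le c\rho^3).
\end{equation}

\medskip\noindent\emph{Step 4: a density estimate.}
This step adapts the method of Caffarelli and C\'ordoba \cite{CC}, in the nonlocal form of Savin and Valdinoci \cite{SV}. Let $z$ be either $(\eta-\eta_g)_+$ or $(\eta_\ell-\eta)_+$. Fix $\delta>0$, and suppose that $z(x_1)\ge\delta$ at some $x_1\in\Lb$. With balls centered at $x_1$, we claim that
\begin{equation}\label{density}
X(s):=\int_{B_s}z^2\ge c_\delta s^3\qquad(1\le s\le c_\delta\rho),
\end{equation}
provided, for the second choice of $z$, that $B_s\subset\Lb$.

The gradient bound gives $X(1)\ge c_0(\delta)$. For $1\le r\le c\rho$ put $y=z1_{B_r}$. Compare $\eta$ with $\tilde\eta=\eta-y$ in the first case and with $\tilde\eta=\eta+y$ in the second. Where $y>0$, the density $\tilde\eta$ is a zero of $W$. Expanding $Q$ and using \eqref{slope}, we get
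\[
c\,\cI[y\wedge\Delta]-\int_{B_r}\int_{B_r^c}J(x-x')z(x)z(x')\le\cG[\eta]-\cG[\tilde\eta]\le\frac C\rho\int_{B_r}z .
\]
By \eqref{isoineq} and $X(r)\ge c_0$, the first term is at least $c_1X(r)^{2/3}$, with $c_1=c_1(\delta)$.

Now average over $r\in[s,2s]$. A pair $x,x'\in B_{3s}$ is separated by $\partial B_r$ only for a set of radii of length at most $|x-x'|$, and $\int J|x|<\infty$. The points $x'\notin B_{3s}$ contribute at most $Cs^{-3}\int_{B_{2s}}z$. By the Cauchy--Schwarz inequality,
\[
c_1X(s)^{2/3}\le Cs^{-1}X(3s)+C\big(s^{-3/2}+s^{3/2}/\rho\big)X(3s)^{1/2}.
\]
If $X(s)\ge ks^3$ but $X(3s)<k(3s)^3$, it follows that
\[
c_1\le Ck^{1/3}+Ck^{-1/6}(s^{-2}+s/\rho).
\]
Take $k=c_0s_0^{-3}$ with $s_0=s_0(\delta)$ large. Then $X(s_0)\ge ks_0^3$, and the last inequality is false for $s_0\le s\le c'_\delta\rho$. Induction over $s=3^js_0$ proves \eqref{density}.

\medskip\noindent\emph{Step 5: proof of (ii).}
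It suffices to argue along a subsequence of an arbitrary sequence with $L\to\infty$, and to take $\delta$ small. By \eqref{apriori} and \eqref{density}, $D_\eta$ is covered by a bounded number of balls of radius $R$. Along a subsequence it therefore lies in finitely many balls $B_{kR}(x_j)$, with $k$ fixed and $|x_i-x_j|/R\to\infty$ for $i\ne j$.

Apply Theorem \ref{AB} to $T_\nu\eta$ in each $B_{2kR}(x_j)$. By \eqref{almost} and \eqref{radius}, the limit sets $E_j\subset\overline B_k$ satisfy
\[
\sum|E_j|=|B_1|,\qquad \sum\Per(E_j)\le4\pi .
\]
By the isoperimetric inequality and the strict subadditivity of $t^{2/3}$, one $E_j$ is a unit ball and the others are null. So there is a point $x_0$, at which we now center all balls, with $|D_\eta\triangle B_R|=o(R^3)$.

Since $\Lb$ is convex and $|B_R\setminus\Lb|=o(R^3)$, we have $B_{(1-\delta/4)R}\subset\Lb$. By \eqref{apriori},
\[
\int_{B_R^c}(\eta-\eta_g)_+^2+\int_{B_R}(\eta_\ell-\eta)_+^2=o(R^3).
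\]
So \eqref{density} forces $\eta\le\eta_g+\delta$ outside $B_{(1+\delta/2)R}$, and $\eta\ge\eta_\ell-\delta$ in $B_{(1-\delta/2)R}$. On these ranges of densities $f''\ge a+c$. Lemma \ref{decay} then gives
\begin{equation}\label{tails}
\begin{aligned}
0\le\eta-v_\mu&\le C|x-x_0|^{-3}&&\text{outside }B_{(1+\delta)R},\\
|\eta-\theta^\ell_\mu|&\le CR^{-3}&&\text{in }B_{(1-\delta)R}.
\end{aligned}
\end{equation}
Since $|\mu|\le C/R$, this proves (ii). Since $\delta$ is arbitrary, \eqref{tails} and \eqref{wall} also give
\begin{equation}\label{L1}
\|\eta-v_\mu-\Delta1_{B_R}\|_1=o(R^3).
\end{equation}

\medskip\noindent\emph{Step 6: proof of (iii).}
Let $N=\Nvd$. By \eqref{nmu}, the vapor state $v$ has $\chi|\Lb|\mu_v=(1+o(1))m_*$. By \eqref{L1}, every other minimizer $\eta$ has $\chi|\Lb|\mu=(\frac12+o(1))m_*$. Now $m_*/(\chi|\Lb|)=4\sigma/(\Delta R_*)$, so Proposition \ref{fluid} gives the derivatives in $N$.

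The function $F$ is a minimum of functions affine in $\alpha$, whose slopes are weakly continuous in $\eta$. So $\alpha\partial_\alpha^-F$ and $\alpha\partial_\alpha^+F$ are the largest and the smallest value of $\mathcal U[\eta]=-\frac12\int\eta\,J*\eta$ over the minimizers. Put $\xi=\eta-v$. As $\int\xi=0$,
\[
\mathcal U[\eta]-\mathcal U[v]=-\tfrac12\int\xi\,J*\xi-\int_\Lb\xi\,(J*v-a\theta_{\mu_v}).
\]
We have $\|v-v_\mu\|_2^2\le C|\Lb|/R^2=O(R^2)$. So \eqref{L1} gives $\|\xi-\Delta1_{B_R}\|_2^2=o(R^3)$, and the first term is $-(\frac12+o(1))a\Delta^2|B_R|$. By \eqref{EL} and \eqref{wall}, $|J*v-a\theta_{\mu_v}|\le C(1+d)^{-3}$. The second term is therefore $O(R^{3/2}L)=o(R^3)$, since $L=O(R^{4/3})$. This completes the proof.
\end{proof}

\begin{remark}
The grand canonical gas has mass $N_0+O(L^2)$, and the grand canonical liquid has mass at least $N_0+cL^3$. Since $m_*$ is of order $L^{9/4}$, the petit canonical transition lies strictly inside the grand canonical jump. Also $N_0=\eta_g|\Lb|+O(L^2)$ by \eqref{wall}, so to leading order the threshold does not depend on the shape of the container.
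\end{remark}

\section{UNIQUENESS OF THE DROP IN A SPHERICAL CONTAINER}

\begin{theorem}\label{ball}
Let $\alpha$ be admissible, fix $\eps>0$, and let $\Lb$ be a sufficiently large ball. For $0<N\le(\eta_\ell-\eps)|\Lb|$ with $N\ne\Nvd$, the minimizer of $\cF$ is unique. At $\Nvd$ there are exactly two minimizers, the vapor state and one drop. All minimizers are radial and nonincreasing, and the two profiles at $\Nvd$ meet at exactly one radius.
\end{theorem}

By Proposition \ref{fluid}, $\Nvd$ is then the only point in this range at which $F(\alpha,\cdot)$ fails to be $C^1$.

\begin{proof}
Minimizers are radial and nonincreasing by the strict form of Riesz's inequality \cite[Theorem 3.9]{LL}, since they are positive exactly on $\Lb$. For uniqueness we use the familiar device of normalizing the difference of two minimizers and passing to the limit. Laplace's law and the mass constraint will give two incompatible relations.

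Suppose that, along a sequence with $L\to\infty$, there are two distinct drops $\eta_1,\eta_2$ with the same mass $N\ge\Nvd$. Let $\mu_i$ be their multipliers and put $R_i=R_{\eta_i}$, so that $\eta_i(R_i)=\bar\eta$. By \eqref{radius}, $R_i/R\to1$, where $R=R(N-N_0)$. We pass to subsequences freely.

\medskip\noindent\emph{Step 1: the profiles.}
Put $y_i(t)=\eta_i(|R_i+t|)$ for $t\in\RR$. These functions are locally uniformly Lipschitz. By \eqref{almost}, \eqref{slice} and Fatou's lemma, any local limit of $T_\nu y_i$ has $\cI_1\le\sigma$. Such a limit is nonincreasing and equals $\Delta/2$ at $0$, so it tends to $\Delta$ and $0$ at $\mp\infty$. By Lemma \ref{profile} it is $\zeta$. Hence $y_i\to Y$ locally uniformly.

By monotonicity there is a fixed $t_0$ with the following property. For $r\ge R_i+t_0$ in $\Lb$ we have $\eta_i\le\eta_*$, and for $r\le R_i-t_0$ the value $\eta_i$ lies in an interval around $\eta_\ell$ on which $f''\ge a+c$. At distance $\ge cR$ from the interface and from the wall, $\eta_i$ is within $CR^{-3}$ of a constant, by \eqref{tails} and \eqref{wall}. The formula $f''(\eta_i)\nabla\eta_i=\nabla J*\eta_i$ then gives $|\nabla\eta_i|\le CR^{-3}$ at such points.

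\medskip\noindent\emph{Step 2: the size of the difference.}
Let $H$ be a small fixed multiple of $R$, with $4H\le\min(R,r_\Lb-R)$. Put
\begin{gather*}
\xi=\eta_1-\eta_2,\qquad w=y_1-y_2,\qquad \hat\mu=\mu_1-\mu_2,\qquad \hat R=R_1-R_2,\\
Z=\sup_{|t|\le2H}|w|+|\hat\mu|+|\hat R|/R^2 .
\end{gather*}
On the shell $||x|-R_1|\le H/4$ we have $|\xi|\le Z+C|\hat R|$. Off this shell, $(a+c)|\xi|\le J*|\xi|+|\hat\mu|$. Taking suprema gives $\|\xi\|_\infty\le CR^2Z$; in particular $Z>0$. By Lemma \ref{decay} and the gradient bound of Step 1,
\begin{equation}\label{far}
\begin{aligned}
|\xi(x)|&\le C|\hat\mu|+CZ/R&&\text{for }||x|-R_1|\ge H/2,\\
|w(t)|&\le C|\hat\mu|+CZ/R&&\text{for }H\le|t|\le2H .
\end{aligned}
\end{equation}
Let $\hat\mu/Z\to\lambda$ and $\hat R/(R^2Z)\to\tau$.

\medskip\noindent\emph{Step 3: Laplace's law.}
Since $K'(t)=-t\bar J(t)$, formula \eqref{radial} turns \eqref{EL} into
\[
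f'(y_i)=\gamma_0+\mu_i+\bar J*y_i+\frac{K'*y_i}{R_i+t}\qquad(|t|\le H).
\]
On the whole line, $w$ is the sum of $\xi(|R_1+t|)$, which is bounded by $CR^2Z$, and a function with $L^1$ norm at most $C|\hat R|\le CR^2Z$. Recall that $\bar J=O(|t|^{-4})$ and $K'=O(|t|^{-3})$. So, for $|t|\le H$, the values of $w$ outside $[-2H,2H]$ contribute $O(Z/R)$ to $\bar J*w$, and $K'*w=O(Z)$.

Put $\tilde w=Z^{-1}w1_{[-2H,2H]}$ and $q=\int_0^1f''(y_2+sw)\,ds$. Subtracting the two equations gives
\begin{equation}\label{diff}
q\tilde w=\bar J*\tilde w+\frac{\hat\mu}Z-\frac{\hat R}Z\,\frac{K'*y_2}{(R_1+t)(R_2+t)}+O(1/R)\qquad(|t|\le H).
\end{equation}
Since $|\tilde w|\le1$, we may assume that $\tilde w$ converges weakly-$*$ to some $w_\infty$. By \eqref{diff} the convergence is locally uniform, and
\[
f''(Y)w_\infty-\bar J*w_\infty=\lambda-\tau K*Y',\qquad w_\infty(0)=0 .
\]
Multiply by $Y'$ and integrate. Lemma \ref{profile} gives
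\begin{equation}\label{rel1}
\Delta\lambda+2\sigma\tau=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the mass constraint.}
We evaluate $\int\xi=0$ in three regions. By \eqref{far}, the ball $|x|<R_1-H$ contributes $O(R^3Z)$.

On the shell $|x|=R_1+t$, $|t|\le H$, we have $\xi=w(t)+y_2(t)-y_2(t+\hat R)$. Within this window, $-y_2'$ is nonnegative and has mass $\Delta+o(1)$, concentrated on $|t|=o(R)$. So the shell contributes $(4\pi+o(1))\Delta R^2\hat R+O(R^3Z)$.

On $A=\{|x|>R_1+H/2,\ d>R^{3/4}\}$ both $\eta_i$ tend uniformly to $\eta_g$. There the function $\xi'=\xi-\chi\hat\mu$ satisfies $(a+c)|\xi'|\le J*|\xi'|+o(Z)$. By Lemma \ref{decay},
\[
|\xi'|\le o(Z)+CR^2Z\,R^{-9/4}=o(Z)\qquad\text{where }|x|\ge R_1+H\text{ and }d\ge2R^{3/4}.
\]
The remaining wall layer has volume $o(|\Lb|)$, and $|\xi|\le CZ$ on it.

Since $|\Lb|\le CR^4$, the three contributions add up to
\[
\chi|\Lb|\hat\mu+4\pi\Delta R^2\hat R=o(R^4Z).
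\]
Let $(R_*/R)^4\to\beta\in[0,1]$. By \eqref{Rstar}, the limit of this relation is $\beta\Delta\lambda+6\sigma\tau=0$. With \eqref{rel1} we get $(3-\beta)\tau=0$, and so $\tau=\lambda=0$.

It follows that $\sup|\tilde w|\to1$. On the other hand, $w_\infty$ is a multiple of $Y'$ which vanishes at $0$, so $w_\infty=0$. Thus $\tilde w\to0$ uniformly on $|t|\le t_0$. The same holds on $H\le|t|\le2H$, by \eqref{far}. On $t_0\le|t|\le H$, \eqref{diff} gives $|\tilde w|\le a/(a+c)+o(1)$. This contradiction proves that the drop is unique.

\medskip\noindent\emph{Step 5: the single crossing.}
Let $v$ and $\eta$ be the two minimizers at $\Nvd$, and now put $\xi=\eta-v$. By Theorem \ref{main}(iii), $\mu_v-\mu\ge c/R$, so $v-v_\mu\ge c/R$. By \eqref{tails}, $\xi>0$ for $r\le R/2$, and $\xi<0$ for $2R\le r<r_\Lb$. On $B_{2R}$, \eqref{wall} gives $|v-\theta_{\mu_v}|+|\nabla v|\le CL^{-3}\le CR^{-4}$. It suffices to show that $-\eta'(r)\ge cR^{-3}$ at every zero $r$ of $\xi$, for then $\xi'(r)<0$ at every zero.

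Let $x=(r,0,0)$. By \eqref{EL}, $J*\xi(x)=\mu_v-\mu\ge c/R$. We have $\xi(y)\le\eta(y)-\eta(x)$ in $B_r$, and $\xi\le CR^{-4}$ outside $B_r$. The points with $|x-y|\le R^{-1/2}$ contribute $O(R^{-3/2})$ to $J*\xi(x)$. Hence, with $A'=\{y\in B_r:|x-y|>R^{-1/2}\}$,
\[
\int_{A'}J(x-y)(\eta(y)-\eta(x))\,dy\ge c/R .
\]
Let $\bar y$ be the mirror image of $y$ in the plane $y_1=r$. Then
\[
-f''(\eta(x))\,\eta'(r)=\int_{y_1<r}|\partial_1J(x-y)|\,(\eta(y)-\eta(\bar y))\,dy ,
\]
and $\eta(y)-\eta(\bar y)\ge(\eta(y)-\eta(x))_+$ because $|\bar y|\ge\max(|y|,r)$. For $y\in A'$ and $s=|x-y|$ we have $r-y_1\ge s^2/(2r)$. Both kernels satisfy $s|J'(s)|\ge c\min(1,s^2)J(s)$. So $|\partial_1J(x-y)|\ge cR^{-2}J(x-y)$ on $A'$, and $-\eta'(r)\ge cR^{-3}$, as required.
\end{proof}

\end{document}
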